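\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cV{{\mathcal V}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title{Koszul automaton domains without finite Gr\"obner bases over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every field, finite fields included, we construct a Koszul domain of polynomial growth whose normal words form a regular language, but which has no finite Gr\"obner basis, whatever generators, monomial ordering and extension of the ground field are used. This removes the characteristic zero hypothesis from the solution of Ufnarovski's problem by Iyudu and Shkarin, and answers their question on domains.
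\end{abstract}

{\small\noindent{\bf MSC:} 16S15, 16S37, 16P90

\noindent{\bf Keywords:} Automaton algebras, Gr\"obner basis, Koszul algebras, Domains, Gelfand--Kirillov dimension}

\section{Introduction}

If an algebra has a finite Gr\"obner basis, then its normal words are recognized by a finite automaton. Ufnarovski \cite{ufn2,ufn1} called algebras with the latter property automaton, and asked whether the converse holds after a suitable change of generators and ordering. Iyudu and Shkarin \cite[Theorem~1.4]{IS} showed that it does not in characteristic zero. Their quadratic counterexample, $\K\langle x,y,z\rangle/(xy,\,yz,\,x^2-xz-2z^2)$, is Koszul and has polynomial growth.

Their proof compares an algebra with its specializations. It does not apply over a finite field or its algebraic closure, since every unital subring of such a field is a field and there is nothing to specialize. Besides, all their examples have zero divisors, and they ask whether this can be avoided.

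There is an older obstruction, due to Anick \cite{an} and Squier \cite{sq}, which works over any field: a finite Gr\"obner basis forces all the spaces ${\rm Tor}_i^A(\K,\K)$ to be finite dimensional (see Remark~\ref{hom}). It says nothing about Koszul algebras. For homogeneous monoids, finer examples without finite complete rewriting systems are known, see Cain, Gray and Malheiro \cite{cgm}. There, however, the generators are elements of the monoid, while generators of an algebra may be arbitrary inhomogeneous linear combinations.

We introduce an obstruction of a different kind. It uses a function on pairs of vectors which behaves like the degree of a bilinear pairing of two modules, even when no such pairing exists. Given a finite Gr\"obner basis, this function produces more normal words than the growth of the algebra allows. As a result we get examples which are at once Koszul, free of zero divisors and defined over any prescribed field.

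Let us fix the terminology. Algebras are associative and unital, $\K$ is a field and $\Z_+=\{0,1,2,\dots\}$. Let $A=\K\langle Y\rangle/I$ with $Y$ finite. By an \term{ordering} we mean a well-ordering of the words in $Y$ which is preserved by left and right multiplication and has $1$ as its least element. A word is \term{normal} if it is not equal in $A$ to a linear combination of smaller words. The normal words form a basis of $A$. A \term{Gr\"obner basis} is a set of non-zero elements of $I$ such that every non-normal word contains the leading monomial of one of them.

\begin{definition}[\cite{ufn2,IS}]
An algebra $A$ is \term{automaton} if, for some finite generating set and some ordering, its normal words form a regular language. A finitely presented algebra $A$ is an \term{IGB-algebra} if for every field $\F\supseteq\K$, every finite generating set of $\F\otimes_\K A$ and every ordering, there is no finite Gr\"obner basis.
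\end{definition}

\begin{question}[{\cite[Question~5.4]{IS}}]\label{q}
Can an automaton IGB-algebra be a domain?
\end{question}

\begin{theorem}\label{main}
Over every field $\K$ there is a quadratic algebra $A$, defined over the prime subfield, such that
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] $A$ is a domain, and remains one after any extension of $\K$;
\item[\rm(2)] $A$ is Koszul and has polynomial growth;
\item[\rm(3)] $A$ is automaton with respect to a basis of $A_1$ and a degree-lexicographical ordering;
\item[\rm(4)] $A$ is an IGB-algebra.
\end{itemize}
\end{theorem}

The algebra is explicit, but much larger than the example in \cite{IS}: it has $356$ generators and Gelfand--Kirillov dimension $10$.

\subsection{Graded algebras}

A graded algebra $A=\bigoplus_{N\geq0}A_N$ is \term{standard} if $A_0=\K$, $\dim A_1<\infty$ and $A_1$ generates $A$. We write $A_{\geq N}$ and $A_{\leq N}$ for the obvious sums of components. The shift of a graded module is $M(-i)_N=M_{N-i}$. A graded algebra with $A_0=\K$ and finite dimensional components is \term{Koszul} if ${\rm Tor}^A_i(\K,\K)$ vanishes in degrees greater than $i$ for every $i$. Koszul algebras are standard and quadratic, and Koszulity is unaffected by extension of the ground field \cite{popo}.

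Section~2 contains the obstruction. The algebra $A$ is constructed in Section~3. We show that it is Koszul in Section~4 and automaton in Section~5. Section~6 completes the proof of Theorem~\ref{main}, and Section~7 contains some comments.

\section{An IGB-criterion over an arbitrary field}

\begin{definition}\label{pair}
Let $M$ be a right and $M'$ a left $A$-module. A \term{degree pairing} is a map $\Delta:M\times M'\to\Z\cup\{-\infty\}$ such that for all $v\in M$ and $w\in M'$,
\begin{itemize}\itemsep=-2pt
\item[(i)] the sets $\{v':\Delta(v',w)<s\}$ and $\{w':\Delta(v,w')<s\}$ are linear subspaces for every $s\in\Z$;
\item[(ii)] $\Delta(vx,w)=\Delta(v,xw)$ for every $x\in A$.
\end{itemize}
\end{definition}

By (i), $\Delta(0,w)=\Delta(v,0)=-\infty$.

\begin{theorem}\label{crit}
Let $A$ be a standard algebra with $\dim A_{\leq n}=O(n^d)$, let $\Delta$ be a degree pairing on $M\times M'$ and let $\gamma>\frac{d-1}2$. Assume that for every sufficiently large $N$ and all subsets $P,S\subset A_{\geq N}$ with at most $N^\gamma$ elements each, there are homomorphisms $\phi:A_{\geq N}\to M$ of right modules and $\psi:A_{\geq N}\to M'$ of left modules such that $\phi$ vanishes on $P$, $\psi$ vanishes on $S$, and $\Delta$ is unbounded from above on ${\rm im}\,\phi\times{\rm im}\,\psi$. Then $A$ has no finite Gr\"obner basis for any finite generating set and any ordering.
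\end{theorem}

\begin{proof}
Suppose that there is a finite Gr\"obner basis in an alphabet $Y$. Deleting letters makes a word smaller, so the substitutions $y\mapsto y+{\rm const}$ preserve leading monomials. We may therefore assume that every letter represents an element of $A_{\geq1}$. Then $A_{\geq N}=(A_{\geq1})^N$ is the span of the words of length at least $N$.

Let $L\geq1$ bound the lengths of the leading monomials of the basis, and let $\ell=|Y|^L$. We use the gluing property which underlies Ufnarovski's graph:
\begin{equation}\label{glue}
\text{if $|c|=L$ and the words $vc$ and $cw$ are normal, then $vcw$ is normal.}
\end{equation}

{\it Step 1: two small sets of words.} For a word $c$ of length $L$, let $P_c$ be the set of words $v$ of length $N$ with $vc$ normal. Let $S_c$ be the set of words $v'$ of length $N$ such that $cwv'$ is normal for some word $w$. The shortest such $w$ satisfies $|w|<\ell$. Indeed, otherwise some subword of length $L$ occurs twice in $cw$, and (\ref{glue}) allows us to shorten $w$. By (\ref{glue}) again, $vcwv'$ is normal for each $v\in P_c$. Hence
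$$
|P_c|\,|S_c|\leq\nu(N),
$$
where $\nu(N)$ is the number of normal words with length in $[2N+L,2N+L+\ell]$.

Normal words are linearly independent, so there are $O(n^d)$ of them of length at most $n$. Thus $\sum_{N=n}^{2n}\nu(N)=O(n^d)$, and $\nu(N)=O(N^{d-1})$ along an infinite sequence of $N$. Fix $N$ in this sequence so large that the hypothesis applies and $\ell\sqrt{\nu(N)}\leq N^\gamma$. Let $P$ be the union of those $P_c$ which have at most $\sqrt{\nu(N)}$ elements, and define $S$ in the same way. Then $|P|,|S|\leq N^\gamma$, and for each $c$ either $P_c\subseteq P$ or $S_c\subseteq S$. Consequently,
\begin{equation}\label{ends}
\begin{array}{l}
\text{every normal word of length at least $2N+L$}\\
\text{begins with a word from $P$ or ends with a word from $S$.}
\end{array}
\end{equation}

{\it Step 2: a normal word violating} (\ref{ends}). Take $\phi$ and $\psi$ for these $P$ and $S$, and extend them in any way to linear maps on $A$. For a word $W=W'W''$ with $|W'|,|W''|\geq N$, put $\Delta(W)=\Delta(\phi(W'),\psi(W''))$. By (ii), this does not depend on the factorization.

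Choose an integer $s$ greater than $\Delta(\phi(W'),\psi(W''))$ for all words $W',W''$ of length at most $2N+L$. By unboundedness and (i), some word $W$ satisfies $\Delta(W)\geq s$. Take the least such word. Then $|W|>2N+L$ by the choice of $s$.

Suppose that $W$ contains a leading monomial of the basis. This occurrence misses either the last $N$ letters or the first $N$ letters. By symmetry, we may assume that $W=W'W''$, where $|W''|=N$ and $W'$ is not normal. In $A$, the word $W'$ is a linear combination of smaller words. By (i), one of them, say $V$, satisfies $\Delta(\phi(V),\psi(W''))\geq s$. The choice of $s$ forces $|V|>2N+L$. Thus $\Delta(VW'')\geq s$ and $VW''<W$, which is impossible.

So $W$ is normal. Now (\ref{ends}) gives $\Delta(W)=-\infty$, a contradiction.
\end{proof}

The next lemma is our source of degree pairings. The degree of a rational function in $\zeta$ is the degree of its numerator minus that of its denominator, and $\deg0=-\infty$.

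Let $k\subseteq E$ be a finite field extension and let $\sigma:E\to E$ be a $k$-linear bijection, not necessarily multiplicative. Extend $\sigma$ to $E(\zeta)=E\otimes_kk(\zeta)$ by $k(\zeta)$-linearity. The degree of an element of $E(\zeta)$ is the largest of the degrees of its coordinates in any $k$-basis of $E$. Hence $\sigma$ preserves degrees. The ring
$$
U=\begin{pmatrix}k(\zeta)&E(\zeta)\\0&k(\zeta)\end{pmatrix}
$$
has an automorphism $y\mapsto y^\sigma$, which applies $\sigma$ to the upper right entry.

\begin{lemma}\label{fake}
There is a function $\Delta(v,w)$ of a row $v\in E(\zeta)^2$ and a column $w\in E(\zeta)^2$ which satisfies condition {\rm(i)} of Definition~{\rm\ref{pair}} over $k$, and for which
$$
\Delta(vy,w)=\Delta(v,y^\sigma w)\ \ \text{for $y\in U$},\qquad \Delta\bigl((\alpha,0),(\xi,0)^T\bigr)=\deg(\alpha\xi).
$$
\end{lemma}

\begin{proof}
For $v=(\alpha,\beta)$, put $\widetilde v=(\alpha,\alpha\sigma(\beta/\alpha))$ if $\alpha\neq0$, and $\widetilde v=v$ if $\alpha=0$. Define $\Delta(v,w)=\deg(\widetilde vw)$. The second equality and condition (i) in the variable $w$ are clear.

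Fix $w=(\xi,\eta)^T$. If $\eta=0$, then $\Delta(v,w)=\deg(\alpha\xi)$. If $\eta\neq0$, then
$$
\Delta(v,w)=\deg\bigl(\alpha\eta\,\sigma^{-1}(\xi/\eta)+\beta\eta\bigr).
$$
This is obvious for $\alpha=0$. For $\alpha\neq0$ it follows by applying $\sigma^{-1}$ to the last factor of $\widetilde vw=\alpha\eta\,(\xi/\eta+\sigma(\beta/\alpha))$. In both cases $\Delta(v,w)$ is the degree of a linear function of $v$, which proves (i).

Let $y=\left(\begin{smallmatrix}\chi_1&x\\0&\chi_2\end{smallmatrix}\right)\in U$. If $\alpha=0$, then $\widetilde{vy}=(0,\beta\chi_2)=\widetilde vy^\sigma$. If $\alpha\neq0$, put $z=x+\chi_2\beta/\alpha$. Then
$$
vy=\alpha\,(\chi_1,z),\qquad \widetilde vy^\sigma=\alpha\,(\chi_1,\sigma(z)).
$$
For $\chi_1\neq0$ we get $\widetilde{vy}=\widetilde vy^\sigma$, since $\chi_1\in k(\zeta)$. For $\chi_1=0$, the rows $\widetilde{vy}=(0,\alpha z)$ and $\widetilde vy^\sigma=(0,\alpha\sigma(z))$ differ by a factor of degree zero. In all cases $\Delta(vy,w)=\Delta(v,y^\sigma w)$.
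\end{proof}

\section{The algebras $R$ and $A$}

Our example is a Segre-type product of a domain $R$ with a ring of sections on an elliptic curve. The curve supplies a quadratic extension $k\subset E$ which survives every extension of constants. The multiplication in $R$ is twisted by a central rational function, as in \cite[Example~11.3]{RSt}; see also the Koszul domains of Rogalski and Sierra \cite{RS}.

\subsection{An auxiliary domain}

Consider the skew Laurent ring $\K(z_1,z_2)[a^{\pm1}]$ with $az_1=z_2a$ and $az_2=z_1a$. Let $\Lambda$ be its subalgebra generated by $a$ and $p=a^{-1}z_1$. It is a domain, $ap=z_1$, $pa=z_2$, and the elements $a^2$ and $u=p^2=z_1z_2a^{-2}$ are central.

The products $a^{2i}u^jw$, where $w$ is an alternating word in $a$ and $p$, span $\Lambda$. They are distinct Laurent monomials, because modulo $a^2$ and $u$ the group of Laurent monomials is the infinite dihedral group generated by the involutions $a$ and $p$. So they form a basis, and
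\begin{equation}\label{pres}
\Lambda=\K\langle a,p\rangle/(a^2p-pa^2,\ p^2a-ap^2).
\end{equation}

Grade $\Lambda$ by $\deg a=1$, $\deg p=0$. Then $\Lambda_n$ is a free $\K[u]$-module on the set $\Omega_n$ of the products $a^{2i}w$ of degree $n$. With $\Omega_{-1}=\varnothing$, we have
\begin{equation}\label{omega}
\Omega_n=a\Omega_{n-1}\sqcup\{(pa)^n,\ (pa)^np\}.
\end{equation}
Thus $\Lambda_n/a\Lambda_{n-1}$ is free over $\K[u]$, and left multiplication by $pa$ maps it isomorphically onto $\Lambda_{n+1}/a\Lambda_n$. Since $pa\cdot a=a\cdot ap$, it follows that for $n\geq1$ the sequence
\begin{equation}\label{seq}
0\to\Lambda_{n-2}\xrightarrow{\ h\mapsto(aph,\,-ah)\ }\Lambda_{n-1}^{\oplus2}\xrightarrow{\ (f,g)\mapsto af+pag\ }\Lambda_n\to0
\end{equation}
is exact.

Let $\pi(\omega)$ be the number of letters $p$ in $\omega\in\Omega_n$. By (\ref{omega}), $\pi$ takes the values $0$ and $n+1$ once, and each of $1,\dots,n$ twice. Put
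$$
\Lambda_n(d)={\rm span}\{u^j\omega:\ \omega\in\Omega_n,\ 0\leq j\leq d-\pi(\omega)\}.
$$
If $\omega\omega'=u^c\omega''$, then $\pi(\omega)+\pi(\omega')=\pi(\omega'')+2c$. Hence $\Lambda_n(d)\Lambda_{n'}(d')\subseteq\Lambda_{n+n'}(d+d')$. For $H\in\K[u]$ of degree $r$, division with remainder gives
\begin{equation}\label{div}
\Lambda_n(d)\cap H\Lambda_n=H\Lambda_n(d-r),\qquad \Lambda_n(d)+H\Lambda_n=\Lambda_n\ \ \text{if $d\geq n+r$.}
\end{equation}

\subsection{The algebra $R$}

Let
$$
F=u^4+1,\qquad G=u^4+u^2+1.
$$
Over every field these polynomials are coprime and do not vanish at $0$. For $m\in\Z_+^5$, write $|m|=m_1+\dots+m_5$ and $\kappa^m=\kappa_1^{m_1}\cdots\kappa_5^{m_5}$. Let $e_1,\dots,e_5$ be the standard basis of $\Z^5$. Define a product on $\widehat R=\bigoplus_{n,m}\Lambda_n\kappa^m$ by
\begin{equation}\label{prod}
(f\kappa^m)(f'\kappa^{m'})=F^{|m|n'}G^{n|m'|}ff'\,\kappa^{m+m'}\qquad(f\in\Lambda_n,\ f'\in\Lambda_{n'}).
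\end{equation}
It is associative, since $F$ and $G$ are central in $\Lambda$ and the exponents are bilinear. The algebra $\widehat R$ is $\Z^6$-graded and has no homogeneous zero divisors, so it is a domain. Put
$$
d(n,m)=n+8|m|+4n|m|,\qquad R_{n,m}=\Lambda_n(d(n,m)),\qquad R=\bigoplus_{n,m}R_{n,m}\kappa^m.
$$
Since $d(n+n',m+m')=d(n,m)+d(n',m')+4|m|n'+4n|m'|$, the space $R$ is a subalgebra of $\widehat R$.

We give $R_{n,m}\kappa^m$ the degree $n+|m|$. The space $R_1$ has a basis of $89$ elements:
$$
a,\quad b=ua,\quad z_1,\quad z_2,\quad p^i\kappa_s\ \ (0\leq i\leq16,\ 1\leq s\leq5).
$$
Summing $d(n,m)-\pi(\omega)+1$ over $\Omega_n$, we find
\begin{equation}\label{dim}
\dim R_{n,m}=(n+1)(n+1+16|m|+8n|m|).
\end{equation}
As $F,G\in\K[p^4]$, the number of letters $p$ modulo $4$ defines one more grading on $R$. We call it the \term{weight}, and write $R_N^j$ for the component of degree $N$ and weight $j$.

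\subsection{The algebra $A$}

Let $T$ be the elliptic curve $y^2+xy-cy=x^3-cx^2$, where $c=-1$ in characteristic $17$ and $c=1$ otherwise. Its discriminant is $c^4(1+16c)\neq0$. Let $o$ be the point at infinity. The point $\tau=(0,0)$ has order exactly $4$, since $2\tau=(c,0)$ has order $2$. The function $h=y^2/(x-c)$ has divisor $4\tau-4o$. Fix $\epsilon$ in an algebraic closure of $\K(T)$ with $\epsilon^4=h$, and put
$$
\cL_{N,j}=\cO_T\bigl(4No+j(\tau-o)\bigr),\qquad B_N^j=H^0(T,\cL_{N,j})\,\epsilon^j\subset\K(T)(\epsilon).
$$
The space $B_N^j$ depends only on $j$ modulo $4$. The external direct sum $B=\bigoplus_{N\geq0,\,j\in\Z/4}B_N^j$ is a commutative algebra with $B_0=\K$, and $\dim B_N^j=4N$ for $N\geq1$.

For line bundles of degrees at least $3$ on an elliptic curve, the map $H^0(\cL)\otimes H^0(\cL')\to H^0(\cL\otimes\cL')$ is onto \cite[Theorem~6]{mum}. Hence
\begin{equation}\label{onto}
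B_1^jB_N^{j'}=B_{N+1}^{j+j'}\quad\text{for $N\geq1$.}
\end{equation}
In particular, $B$ is finitely generated and therefore Noetherian.

For spaces graded by degree and weight, write $V\circ W=\bigoplus_{N,j}V_N^j\otimes W_N^j$. This operation is exact in each argument. Our algebra is
$$
A=R\circ B.
$$
Its construction commutes with extension of the ground field.

\begin{lemma}\label{dom}
The algebra $A$ is a domain, $\dim A_1=356$, and $\dim A_{\leq N}$ lies between two positive multiples of $N^{10}$ for $N\geq1$.
\end{lemma}

\begin{proof}
The algebra $A$ embeds into $R\otimes_\K\K(T)(\epsilon)$. The latter is the algebra $R$ over a bigger field, so it is a domain. By (\ref{dim}), $\dim R_N$ has order $N^8$. Finally, $\dim A_N=4N\dim R_N$ for $N\geq1$.
\end{proof}

\section{Koszulity}

We use the usual induction over a class of modules, as in the method of Koszul filtrations \cite{ctv,pio}.

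\begin{lemma}\label{class}
Let $C$ be a graded algebra with $C_0=\K$ and finite dimensional components. Let $\mathfrak M$ be a class of non-negatively graded right $C$-modules, containing $\K$. Assume that each $M\in\mathfrak M$ admits an exact sequence
$$
\cdots\to M^{(2)}(-2)\to M^{(1)}(-1)\to C^{\oplus r}\to M\to0,
$$
where each $M^{(i)}$ is a finite direct sum of members of $\mathfrak M$. Then $C$ is Koszul.
\end{lemma}

\begin{proof}
The space ${\rm Tor}_i(M,\K)$ has a filtration whose factors are subquotients of ${\rm Tor}_i(C^{\oplus r},\K)$ and of ${\rm Tor}_{i-l}(M^{(l)},\K)(-l)$ for $1\leq l\leq i$. By induction on $i$, it vanishes in degrees greater than $i$ for all $M\in\mathfrak M$.
\end{proof}

\begin{lemma}\label{kosR}
The algebra $R$ is Koszul.
\end{lemma}

\begin{proof}
{\it The modules.} Let $\cO_\infty$ be the local ring at $u=\infty$ of the projective line with coordinate $u$, and let $q=p^{-1}=p/u$. Denote by $\Lambda'_n$ the $\cO_\infty$-span of the elements $u^{-\pi(\omega)}\omega$ with $\omega\in\Omega_n$. The ring $\Lambda'=\bigoplus\Lambda'_n$ is obtained from $\Lambda$ by replacing $p$ with $q$ and localizing. So (\ref{seq}) stays exact with $\Lambda',q$ in place of $\Lambda,p$.

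For $r\in\Z$, let $\cV_n(r)$ be the vector bundle on the projective line whose sections over the affine line are $\Lambda_n$ and whose stalk at infinity is $p^r\Lambda'_n$. It is zero for $n<0$. We have
$$
\cV_n(2d)\cong\bigoplus_{\omega\in\Omega_n}\cO(d-\pi(\omega)),\qquad H^0(\cV_n(2d))=\Lambda_n(d).
$$
Also $\cV_n(r)\subset\cV_n(r+1)$, with torsion quotient. Therefore
\begin{equation}\label{van}
H^1(\cV_n(r))=0\quad\text{for $r\geq2n$.}
\end{equation}
For $j\geq-1$, the space
$$
P_j=\bigoplus_{n,m}H^0\bigl(\cV_n(j+2d(n,m))\bigr)\kappa^m
$$
is a right $R$-submodule of $\widehat R$, and $P_0=R$. We shall apply Lemma~\ref{class} to the class consisting of $\K$ and all $P_j$ with $j\geq0$.

{\it A sequence of bundles.} For $n\geq1$, the maps of (\ref{seq}) give an exact sequence
\begin{equation}\label{bun}
0\to\cV_{n-2}(r-2)\to\cV_{n-1}(r')\oplus\cV_{n-1}(r'')\to\cV_n(r)\to0,
\end{equation}
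where $(r',r'')=(r,r-2)$ for even $r$ and $(r',r'')=(r-1,r-1)$ for odd $r$. We only need to check this at infinity, and for $r=0,1$. There the sequence becomes (\ref{seq}) for $\Lambda'$ after a change of variables. For $r=0$, replace $h,f,g$ by $uh,f,ug$. For $r=1$, replace $h,f,g$ by $-ph,g,f$ and multiply the last term on the left by $q$.

{\it A double complex.} Fix $j\in\{-1,0\}$ and $(n,m)\neq(0,0)$. Number the terms of (\ref{bun}) by $i=2,1,0$ from left to right. For $D\subseteq\{s:m_s>0\}$, let $\cE_{i,D}$ be the $i$-th term of (\ref{bun}) taken with
$$
r=j+2d(n,m)-8n|D|-8i|m|.
$$
Define $\cE_{i,D}\to\cE_{i-1,D}$ as the map of (\ref{bun}) multiplied by $G^{|m|}$. For $s\in D$, define $\cE_{i,D}\to\cE_{i,D\setminus\{s\}}$ as multiplication by $\pm F^n$, with the simplicial signs. Since $F/p^8$ and $G/p^8$ are units of $\cO_\infty$, we obtain a double complex of bundles.

If $n\geq1$, it is exact in the direction of $i$ at all points, including infinity, other than the roots of $G^{|m|}$. If $m\neq0$, it is exact in the direction of $D$ at all points other than the roots of $F^n$, because the augmented chain complex of a simplex is exact. These two cases cover every point: $G^{|m|}=1$ if $m=0$, $F^n=1$ if $n=0$, and $F,G$ are coprime. Thus the total complex is exact.

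Put $e_D=\sum_{s\in D}e_s$. The identity
$$
d(n,m)-4n|D|-4i|m|=d(n-i,m-e_D)+i+(8-4i)|D|
$$
shows that each summand of $\cE_{i,D}$ has the form $\cV_{n-i}(j'+2d(n-i,m-e_D))$, where
$$
j'=\begin{cases}
j+16|D|&\text{if $i=0$,}\\
8|D|\ \text{ or }\ 8|D|+2&\text{if $i=1$,}\\
j+2&\text{if $i=2$.}
\end{cases}
$$
These numbers do not depend on $(n,m)$, and they are non-negative unless $(i,D)=(0,\varnothing)$. By (\ref{van}), all terms of the total complex except possibly the last have $H^1=0$. The same then holds for their quotients, including the last term. So the complex of global sections is exact.

Now sum over $(n,m)$. By (\ref{prod}), the differentials are, up to signs, left multiplications in $\widehat R$ by $G^{|D|}a$, $G^{|D|}ap$, $G^{|D|}pa$ and $F^i\kappa_s$. They are therefore homomorphisms of right $R$-modules. For $j=-1,0$ we have obtained an exact sequence
\begin{equation}\label{res}
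\cdots\to M^{(2)}(-2)\to M^{(1)}(-1)\to(P_j)_{\geq1}\to0,
\end{equation}
where $M^{(l)}$, which collects the terms with $i+|D|=l$, is a finite sum of modules $P_{j'}$ with $j'\geq0$.

{\it Conclusion.} For $j=0$, (\ref{res}) provides the sequence required for $\K$. Next, $\cV_0(-1)\cong\cO(-1)^{\oplus2}$. Hence $P_{-1}=(P_{-1})_{\geq1}$, and all the bundles defining $P_{-1}$ have $H^1=0$. For $j\geq0$, consider
$$
0\to\cV_n(r-1)^{\oplus j}\to\cV_n(r)^{\oplus(j+1)}\to\cV_n(r+j)\to0.
$$
The second map is $(f_0,\dots,f_j)\mapsto\sum p^if_i$. The first is given by $f_i=pg_{i+1}-g_i$, where $g_0=g_{j+1}=0$. This sequence is exact: an element of the kernel determines the $g_i$ by $g_i=pg_{i+1}-f_i$ on the affine line, and by $g_{i+1}=q(f_i+g_i)$ at infinity. Taking global sections gives an exact sequence
$$
0\to P_{-1}^{\oplus j}\to R^{\oplus(j+1)}\to P_j\to0.
$$
Spliced with $j$ copies of (\ref{res}) for $P_{-1}$, it yields the sequence required for $P_j$.
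\end{proof}

To pass to $A$ we use kernel bundles, following the technique of Butler \cite{but}.

\begin{lemma}\label{kosA}
The algebra $A$ is Koszul.
\end{lemma}

\begin{proof}
We may assume that $\K$ is algebraically closed. For a vector bundle $\cE$ on $T$, write $\cE\succeq l$ if $\cE$ has a filtration whose factors are line bundles of degree at least $l$. If $\cE\succeq1$, then $H^1(\cE)=0$.

If $\cE\succeq2$, then the evaluation map $H^0(\cE)\otimes\cO_T\to\cE$ is onto and its kernel $\cN_\cE$ satisfies $\cN_\cE\succeq-2$. Indeed, by the vanishing of $H^1$ and the snake lemma, it suffices to treat line bundles. In degree $2$ we have $\cN_\cE\cong\cE^{-1}$. In higher degrees, use induction and the exact sequence $0\to\cN_{\cE(-o)}\to\cN_\cE\to\cO_T(-o)\to0$.

Consider the $B$-module $B(\cE)=\bigoplus_{N\geq0,\,j\in\Z/4}H^0(\cE\otimes\cL_{N,j})\epsilon^j$ and the $A$-module $\Gamma(\cE)=R\circ B(\cE)$. Let $\mathfrak M$ consist of $\K$ and all $\Gamma(\cE)$ with $\cE\succeq2$.

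By Lemma~\ref{kosR}, $R_{\geq1}$ has a free resolution $\cdots\to R^{(2)}\to R^{(1)}\to R_{\geq1}\to0$, compatible with weights, where $R^{(i)}$ is finitely generated in degree $i$. Let $\cN\succeq-2$, and apply the exact functor $V\mapsto V\circ B(\cN)$. A free summand with generator of degree $i$ and weight $j$ becomes $\Gamma(\cN\otimes\cL_{i,j})(-i)$, and $\cN\otimes\cL_{i,j}\succeq2$. We get an exact sequence
$$
\cdots\to M^{(2)}(-2)\to M^{(1)}(-1)\to\Gamma(\cN)_{\geq1}\to0,
$$
in which each $M^{(i)}$ is a finite sum of members of $\mathfrak M$.

The case $\cN=\cO_T$ gives the sequence required in Lemma~\ref{class} for $\K$. For $\Gamma(\cE)$, take $\cN=\cN_\cE$. We have $H^0(\cN_\cE)=0$ and $H^1(\cN_\cE\otimes\cL_{N,j})=0$ for $N\geq1$. Hence
$$
0\to\Gamma(\cN_\cE)_{\geq1}\to H^0(\cE)\otimes A\to\Gamma(\cE)\to0
$$
is exact, and splicing completes the proof.
\end{proof}

\section{Normal words}

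Let $C$ be a standard algebra with an ordered basis of $C_1$. Equip the words in this basis with the left-to-right degree-lexicographical ordering. For a letter $x$ and a graded right ideal $I$, put
$$
C_{<x}=\sum_{x'<x}x'C,\qquad I[x]=\{f\in C:xf\in I+C_{<x}\}.
$$
Define $I[w]$ for words $w$ by $I[1]=I$ and $I[wx]=I[w][x]$. We call these right ideals the \term{descendants} of $I$.

By induction on the length, $0[w]$ consists of those $f$ for which $wf\in\sum w'C$, the sum being over the smaller words $w'$ of the same length. Thus $w$ is normal exactly when $0[w]\neq C$. If the zero ideal has finitely many descendants, they are the states of a finite automaton recognizing the normal words.

\begin{lemma}\label{acc}
Suppose that finitely many operations on the right ideals of a right Noetherian ring are given, each sending every right ideal to one containing it. Then only finitely many right ideals can be obtained from a given one by iterating these operations.
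\end{lemma}

\begin{proof}
Otherwise take a maximal right ideal $I$ with infinite orbit. This orbit consists of $I$ and the orbits of finitely many strictly bigger right ideals. So it is finite, a contradiction.
\end{proof}

Let $Q=\bigoplus_nR_{n,0}$. It is both a subalgebra and a quotient of $R$, so it is generated by the letters $a<b<z_1<z_2$.

\begin{lemma}\label{desQ}
Every graded right ideal of $Q$ has finitely many descendants.
\end{lemma}

\begin{proof}
We have $ab=ba=z_1z_2=z_2z_1$. Conjugations by $a$ and by $b$ induce the same involution $\theta$ of $Q$, which fixes $a,b$ and swaps $z_1,z_2$. In particular, $Q$ is finite over the commutative algebra generated by $a^2,b^2,z_1,z_2$, so it is Noetherian.

For $x\in\{a,b\}$, we have $I\subseteq\theta(I[x])=\theta(I)[x]$. By Lemma~\ref{acc}, words in $a,b$ produce finitely many descendants. Next, $I[z_1]$ contains $aQ+bQ+z_2Q$, and $I[z_2]$ contains $aQ+bQ+z_1Q$. These are two-sided ideals with commutative quotients. Every right ideal $I'$ containing one of them is two-sided, and so $I'\subseteq I'[x]$ for all letters $x$. Another application of Lemma~\ref{acc} completes the proof.
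\end{proof}

Since $F=p^8+1$, the following elements form a basis of $R_1$, homogeneous with respect to the weight. We order them as listed, choosing any order within braces:
\begin{gather*}
F^2\kappa_1,\dots,F^2\kappa_5,\quad F\kappa_1,\dots,F\kappa_5,\quad\{Fp^i\kappa_s\},\\
\kappa_1,\dots,\kappa_5,\quad\{p^i\kappa_s\},\quad a,\ b,\ z_1,\ z_2.
\end{gather*}
Within braces, $1\leq i\leq7$ and $1\leq s\leq5$.

\begin{lemma}\label{desR}
The zero ideal of $R$ has finitely many descendants.
\end{lemma}

\begin{proof}
All right ideals below are graded by $(n,m)$, and we regard their components as subspaces of $\Lambda_n$. By (\ref{div}),
\begin{equation}\label{fill}
R_{n,m}+F^{n+2}\Lambda_n=\Lambda_n\quad\text{for $m\neq0$.}
\end{equation}
Hence, for $m\neq0$, intersection with $R_{n,m}$ commutes with sums of subspaces of $\Lambda_n$, each of which is zero or contains $F^{n+2}\Lambda_n$.

{\it The ideals $R_{<x}$.} A letter $H\kappa_s$ acts on $R_{n,m}$ from the left by $f\mapsto F^nHf$. A letter $x\in Q$ acts by $f\mapsto G^{|m|}xf$. This gives the following facts.
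\begin{itemize}\itemsep=-1pt
\item The image of $R_{n,m}$ under $F^2\kappa_s$ is $R_{n,m+e_s}\cap F^{n+2}\Lambda_n$, by (\ref{div}).
\item Let $t\in\{0,1\}$. If $m\neq0$, the image under $F^t\kappa_s$ covers $F^{n+t}\Lambda_n/F^{n+t+1}\Lambda_n$, by (\ref{fill}). If $m=0$, this quotient is spanned by the images under $F^tp^i\kappa_s$ with $0\leq i\leq7$. Indeed, $\K[p]Q_n=\Lambda_n$, because the only element of $\Omega_n$ outside $Q_n$ is $p(ap)^n$.
\item If $m\neq0$, the image under $a$ covers $a\Lambda_n$ modulo $F^{n+1}\Lambda_{n+1}$, by (\ref{fill}) and the coprimality of $F$ and $G$. The images under $b$ and $z_1$ lie in $a\Lambda_n$.
\end{itemize}
Let $m\neq0$, and consider the component of $R$ into which a letter $x$ maps $R_{n,m}$. By these facts, $R_{<x}$ is cut out in this component by the following subspace:
$$
\begin{array}{l|l}
\text{letter $x$}&\text{subspace}\\ \hline
F^t\kappa_s,\ \ m_1+\dots+m_{s-1}>0&F^{n+t}\Lambda_n\\
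F^2\kappa_s,\ \ m_1+\dots+m_{s-1}=0&0\\
F^t\kappa_s,\ \ m_1+\dots+m_{s-1}=0,\ t\leq1&F^{n+t+1}\Lambda_n\\
F^tp^i\kappa_s,\ \ i\geq1&F^{n+t}\Lambda_n\\
a&F^{n+1}\Lambda_{n+1}\\
b,\ z_1,\ z_2&F^{n+1}\Lambda_{n+1}+a\Lambda_n
\end{array}
$$

{\it The components with $m\neq0$.} Let $1\leq s_0\leq5$, let $r(n)$ be one of the five functions
\begin{equation}\label{five}
\infty,\qquad n+1,\qquad1,\qquad\max(1-n,0),\qquad0,
\end{equation}
and let $\eta\in\{0,1\}$, with $\eta=0$ if $r=\infty$. Put $F^\infty=0$. We say that $I$ has type $(s_0,r,\eta)$ if for all $n$ and all $m\neq0$,
$$
I_{n,m}=\begin{cases}R_{n,m}&\text{if $m_1+\dots+m_{s_0-1}>0$,}\\
R_{n,m}\cap\bigl(F^{r(n)}\Lambda_n+\eta\,a\Lambda_{n-1}\bigr)&\text{otherwise.}\end{cases}
$$
The zero ideal has type $(1,\infty,0)$.

Suppose that $I$ has type $(s_0,r,\eta)$. To find $I[x]$, add the subspace from the table to the one defining $I$, and take the preimage under multiplication by $x$. By (\ref{omega}) and the invertibility of $G$ modulo powers of $F$, the result is as follows.
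\begin{itemize}\itemsep=-1pt
\item If $x$ is $b$, $z_1$ or $F^tp^i\kappa_s$ with $i\geq1$, then $I[x]$ has type $(1,0,0)$. The same holds if $x=F^t\kappa_s$ with $s<s_0$, and if $x=a$ and $\eta=1$.
\item If $x=F^t\kappa_s$ with $s\geq s_0$, then $I[x]$ has type $(s,r',\eta)$. Here $r'(n)=\max(r(n)-n-2,0)$ for $t=2$, and $r'(n)=\min(1,\max(r(n)-n-t,0))$ for $t\leq1$.
\item Let $r''(n)=\min(r(n+1),n+1)$. Then $I[z_2]$ has type $(s_0,r'',1)$. If $\eta=0$, then $I[a]$ has type $(s_0,r'',0)$.
\end{itemize}
The functions $r'$ and $r''$ are again in the list (\ref{five}). So every descendant of zero has one of finitely many types.

{\it The components with $m=0$.} If $x\notin Q$, then $I[x]$ is determined by $x$ and the type of $I$. So there are only finitely many ideals $0[w]$ with $w$ empty or ending in a letter outside $Q$. If $x\in Q$, then $I[x]\cap Q=(I\cap Q)[x]$, the right-hand side being computed in $Q$. By Lemma~\ref{desQ}, there are finitely many intersections $0[w]\cap Q$. Since a descendant is determined by its type and its intersection with $Q$, we are done.
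\end{proof}

\begin{lemma}\label{aut}
For a suitable ordered basis of $A_1$, the normal words of $A$ form a regular language.
\end{lemma}

\begin{proof}
Choose an ordered basis in each $B_1^j$. For a member $t$ of such a basis and an ideal $J$ of $B$, put $J[t]=\{f:tf\in J+B_{<t}\}$, where $B_{<t}$ is generated by the smaller members of the same basis. As $B$ is commutative, $J\subseteq J[t]$. By Lemma~\ref{acc}, these operations produce finitely many ideals from zero.

The letters for $A$ are the elements $x\otimes t$, where $x$ is a letter for $R$ and $t$ is a basis element of the same weight. Order them first by $x$ and then by $t$. We have $(x\otimes t)A=xR\circ tB$. By (\ref{onto}), the sum of these right ideals over all $t$ is $xR\circ B$. Therefore
$$
A_{<x\otimes t}=R_{<x}\circ B+xR\circ B_{<t}.
$$

For a right ideal $I\subseteq R$ and an ideal $J\subseteq B$, both graded by degree and weight, put $\langle I,J\rangle=I\circ B+R\circ J$. Then $A/\langle I,J\rangle=(R/I)\circ(B/J)$. The cyclic module generated by $x\otimes t$ modulo $\langle I,J\rangle+A_{<x\otimes t}$ is
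$$
\frac{I+R_{<x}+xR}{I+R_{<x}}\ \circ\ \frac{J+B_{<t}+tB}{J+B_{<t}}.
$$
Up to a shift, this is $(R/I[x])\circ(B/J[t])$. Hence $\langle I,J\rangle[x\otimes t]=\langle I[x],J[t]\rangle$. By Lemma~\ref{desR}, the zero ideal of $A$ has finitely many descendants.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Parts (1)--(3) follow from Lemmas~\ref{dom}, \ref{kosA} and~\ref{aut}. A Gr\"obner basis stays one after extension of the ground field, and the construction of $A$ commutes with such extensions. So for (4) it suffices to verify the hypotheses of Theorem~\ref{crit} when $\K$ is algebraically closed. We do this with $d=10$ and $\gamma=19/4$.

\medskip
{\it The pairing.} Let $k=\K(T)$ and $E=k(\epsilon^2)$. The divisor $2\tau-2o$ is not principal, so $h$ is not a square in $k$. Thus $1,\epsilon^2$ is a basis of $E$ over $k$, in every characteristic. Choose a root $\lambda$ of $G$ and a root $\mu$ of $F$. The numbers $\lambda$, $\mu$, $F(\lambda)$ and $G(\mu)$ are non-zero. Define a $k$-linear bijection $\sigma$ of $E$ by
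$$
\sigma(1)=1,\qquad\sigma(\lambda\epsilon^2)=\mu\epsilon^2.
$$

For $\nu\in\{\lambda,\mu\}$, the presentation (\ref{pres}) shows that
$$
a\mapsto\begin{pmatrix}0&\zeta\\0&0\end{pmatrix},\qquad p\mapsto\begin{pmatrix}0&\nu\epsilon\\ \epsilon^{-1}&0\end{pmatrix}
$$
defines a representation $\rho_\nu$ of $\Lambda$, in which $u$ acts as $\nu$. The algebra $A$ inherits the grading by $(n,m)$ from $R$. Define a linear map on $A$ by $\rho_\nu(f\kappa^m\otimes t)=t\rho_\nu(f)$. Its values have entries in $E[\zeta]$. Indeed, this holds for $\rho_\nu(a)$ and $\epsilon\rho_\nu(p)$, and $t\in k\epsilon^j$ when $f$ has weight $j$. By (\ref{prod}),
\begin{equation}\label{rho}
\rho_\nu(xx')=F(\nu)^{|m|n'}G(\nu)^{n|m'|}\rho_\nu(x)\rho_\nu(x')\quad\text{for $x\in A_{n,m}$, $x'\in A_{n',m'}$.}
\end{equation}

Let $\bar\rho_\nu$ agree with $\rho_\nu$ on the components with $m=0$ and vanish on the others. It is an algebra homomorphism. It sends the generators $a\otimes t$, $b\otimes t$, $z_1\otimes t$, $z_2\otimes t$ to
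$$
\begin{pmatrix}0&\zeta\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&\nu\epsilon^2\zeta\\0&0\end{pmatrix},\quad
\begin{pmatrix}\zeta&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\0&\zeta\end{pmatrix},
$$
respectively, multiplied by elements of $k$ which do not depend on $\nu$. It kills the remaining generators. Hence $\bar\rho_\nu(A)\subseteq U$ and $\bar\rho_\mu(x)=\bar\rho_\lambda(x)^\sigma$ for all $x\in A$.

Let $M$ be the space of rows $E(\zeta)^2$, with $A$ acting through $\bar\rho_\lambda$. Let $M'$ be the space of columns, with $A$ acting through $\bar\rho_\mu$. Lemma~\ref{fake} provides a degree pairing $\Delta$ on $M\times M'$.

\medskip
{\it The homomorphisms.} For $|m|<N$, define linear maps $\phi_m:A_{\geq N}\to M$ and $\psi_m:A_{\geq N}\to M'$. They vanish on $A_{n,m'}$ for $m'\neq m$, and for $x\in A_{n,m}$,
$$
\phi_m(x)=F(\lambda)^{-n|m|}\,(1,0)\rho_\lambda(x),\qquad\psi_m(x)=G(\mu)^{-n|m|}\,\rho_\mu(x)(1,0)^T.
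$$

We claim that $\phi_m(xx')=\phi_m(x)\bar\rho_\lambda(x')$ for $x\in A_{n,m''}\subset A_{\geq N}$ and $x'\in A_{n',m'}$. If $m'=0$, this follows from (\ref{rho}). If $m'\neq0$, the right-hand side is zero. The left-hand side is zero as well, unless $m''+m'=m$. In that case $|m''|<N$, so $n\geq1$, and (\ref{rho}) contains the factor $G(\lambda)^{n|m'|}=0$. Thus $\phi_m$ is a homomorphism of right modules. The symmetric argument with $F(\mu)=0$ shows that $\psi_m$ is a homomorphism of left modules.

There are $\binom{N+4}5$ indices $m$ with $|m|<N$, which exceeds $2N^\gamma$ for large $N$. Let $P,S\subset A_{\geq N}$ have at most $N^\gamma$ elements each. Vanishing at one element imposes two linear conditions over $E(\zeta)$. Hence there are homomorphisms
$$
\phi=\sum c_m\phi_m,\qquad\psi=\sum c'_m\psi_m\qquad(c_m,c'_m\in E(\zeta)),
$$
which vanish on $P$ and $S$ respectively, with $c_m\neq0$ and $c'_{m'}\neq0$ for some $m$ and $m'$.

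For $n\geq N$, take non-zero elements of $A$ of the form $x_n=z_1^n\kappa^m\otimes t$ and $x'_n=z_1^n\kappa^{m'}\otimes t'$. Up to non-zero factors from $E$, we have $\phi(x_n)=(c_m\zeta^n,0)$ and $\psi(x'_n)=(c'_{m'}\zeta^n,0)^T$. By Lemma~\ref{fake},
$$
\Delta(\phi(x_n),\psi(x'_n))=2n+\deg(c_mc'_{m'}),
$$
which is unbounded. Theorem~\ref{crit} now shows that $A$ is an IGB-algebra.\qed

\section{Concluding remarks}

\begin{remark}\label{hom}
If one asks for neither Koszulity nor absence of zero divisors, the classical homological obstruction gives an example with three generators and three quadratic relations over any field. Algebras of this kind are well known; compare \cite{fgl}. Let $C=\K\langle x,y,z\rangle/(xy,\,yx,\,xz-zx)$. For $x>z$, the leading monomials of the reduced Gr\"obner basis are $xz$, $xy$ and $yz^jx$ with $j\in\Z_+$. So $C$ is automaton.

The right annihilator of $x$ is a direct summand of the third syzygy module of $\K$. It contains all $z^jy$, and it lies in the ideal $(y)$ because $C/(y)=\K[x,z]$. Its image in $C/(x)=\K\langle y,z\rangle$ is therefore the ideal $(y)$, which is not finitely generated as a right ideal. Hence ${\rm Tor}_3^C(\K,\K)$ is infinite dimensional, and $C$ is an IGB-algebra by Anick's resolution \cite{an}.
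\end{remark}

\begin{remark}
Every Veronese subalgebra $\bigoplus_NA_{rN}$ is an IGB-algebra too. Indeed, restrict the homomorphisms $\phi$ and $\psi$ of Section~6 to it, and use only those $x_n$ and $x'_{n'}$ whose degrees are divisible by $r$.
\end{remark}

\begin{remark}
We have not tried to minimize the number of generators of $A$, and we do not know the least number possible in Theorem~\ref{main}. Also, $A$ is not Noetherian. By (\ref{rho}), $\rho_\lambda$ vanishes on the $(1,le_1)$-component of the right ideal generated by the spaces $A_{1,ie_1}$ with $i<l$. It does not vanish on $A_{1,le_1}$, so these right ideals increase strictly with $l$. Thus our construction does not settle the following question.
\end{remark}

\begin{question}
Is there a Noetherian Koszul automaton IGB-algebra over a finite field?
\end{question}

\end{document}
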